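\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Rational functions with ramified affine socle]{Monodromy groups of rational functions with ramified affine socle over fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study indecomposable rational functions in characteristic $p\geq5$ whose monodromy group is an affine group $V\rtimes H$ of degree $p^r$. Guralnick and M\"uller (1997) found polynomials of this kind with $H$ dihedral. For arbitrary rational functions such that $V$ ramifies in the Galois closure, we prove that $H$ is cyclic, or is transitive on $V\setminus\{0\}$, or has as its orbits the level sets of a quadratic form. We also show that every orthogonal group in dimension at least two occurs.
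\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $f\in k(X)$ a separable rational function. The Galois group $G$ of $f(X)-t$ over $k(t)$ is called the monodromy group of $f$. It is primitive exactly when $f$ is indecomposable. The genus zero problem asks which primitive groups arise in this way. We consider the affine groups $G=V\rtimes H$, where $V$ is a finite vector space and $H$ is an irreducible linear group.

In characteristic zero, this case was solved by Guralnick--Thompson \cite{GT}, Neubauer \cite{Ne} and Magaard--Shpectorov--Wang \cite{MSW}. Only finitely many affine groups occur, apart from those for which the Galois closure has genus at most one.

The problem in characteristic $p>0$ is discussed in \cite{Gu}. When $|V|$ is a power of $p$, wild ramification produces further infinite families, and a cover is no longer described by a tuple of permutations. The results known to us concern special classes of functions. Guralnick and M\"uller \cite{GM} studied exceptional polynomials of affine type and found a family with $H$ dihedral. The classification of these polynomials was recently completed in \cite{F1} and \cite{Ex}; here $H$ is cyclic or dihedral. Fan \cite{F2,F3} treated rational functions whose Galois closure has genus zero or one.

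In this paper, $f$ is a rational function of any degree $p^r$ with $p\geq5$. We make one assumption: some inertia group contains a nontrivial element of $V$. This holds for all polynomials. We prove that $H$ is cyclic, or transitive on $V\setminus\{0\}$, or that its orbits on $V\setminus\{0\}$ are the level sets of a nondegenerate quadratic form over a finite field. We also realize all full orthogonal groups in dimension at least two. The dihedral family of \cite{GM} corresponds to the anisotropic plane. Together, these statements determine exactly which partitions of $V$ into $H$-orbits occur, and hence the possible degrees of the irreducible factors of $f(X)-f(Y)$. The classification of finite simple groups is not used.

This falls short of the whole affine problem in three respects. We do not treat $p=2,3$. We do not treat the case where $V$ is unramified, which accounts for at most finitely many covers over any given $H$-cover of the line. Finally, we determine the orbits of $H$, but not which subgroups with those orbits occur.

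The argument occupies Sections \ref{sa}, \ref{sb} and \ref{sc}, and the main result is Theorem \ref{main}.

In Section \ref{sa}, we split the genus of the cover into contributions of Artin--Schreier characters. Since each contribution is zero, each character has a single ramified point, with ramification jump $1$. This gives two conditions on the action of an inertia group on the dual of $V$.

In Section \ref{sb}, we show that the first condition makes a certain graph of orbits a tree, and we study the cosets of the group $N$ of translations in the inertia group.

In Section \ref{sc}, we use the tree to define an $H$-invariant function that is affine on every coset of $N$, and we prove that it is quadratic. The case $N=V$ is that of polynomials and overlaps with \cite{GM,F1,Ex}. The main work is in the case $N\neq V$.

\section{Preliminaries}\label{sa}

Throughout, $k$ is algebraically closed of characteristic $p\geq5$. For a smooth projective curve $Z$ over $k$, we write $H^1(Z)$ for its cohomology with coefficients in $\overline{\mathbb{Q}}_\ell$, where $\ell\neq p$. We will use the following published results.

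\begin{prop}\label{known}
\begin{enumerate}[(a)]
\item (Weil; \cite{Se}, VI, \S4) Let a finite group $A$ act faithfully on $Z$, and let $\chi$ be a nontrivial character of $A$ of degree one. The multiplicity of $\chi$ in $H^1(Z)$ is
\[
2g(Z/A)-2+\sum_y(1+m_y).
\]
Here $y$ runs over the points of $Z/A$ where $\chi$ is ramified, and $m_y$ is the Swan conductor of $\chi$ at $y$.
\item (McLaughlin \cite{ML}) An irreducible subgroup of $GL_n(\F_p)$, $n\geq2$, generated by transvections is $SL_n(\F_p)$ or a symplectic group $Sp_n(\F_p)$. In particular, it is transitive on the nonzero vectors.
\item (McConnel \cite{Mc}) Let $F$ be a finite field and $C$ a proper subgroup of $F^\times$. If $h:F\to F$ satisfies $(h(x)-h(y))/(x-y)\in C$ for all $x\neq y$, then $h(x)=c\sigma(x)+b$ with $c\in C$, $b\in F$ and $\sigma\in\operatorname{Aut}(F)$.
\item (Carlisle--Kropholler \cite{CK}) Let $q$ be a power of $p$ and $B$ a nondegenerate symmetric bilinear form on $\F_q^m$. Let $\xi$ be a vector of $m$ indeterminates, and let $\varphi$ raise each coordinate to the $q$-th power. Then the field $k(\xi)^{O(B)}$ is generated over $k$ by $B(\xi,\varphi^i\xi)$, $0\leq i<m$.
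\end{enumerate}
\end{prop}

The next lemma belongs to the theory of flag functions (cf.\ \cite{BT}). We give a direct proof.

\begin{lemm}\label{colour}
Colour the points of a finite projective space over $\F_p$ with two colours. Assume that on each line, one of the colours occurs at most once. Then the two colour classes cannot both span the space.
\end{lemm}

\begin{proof}
Let $\Sigma$ be a subspace with $M$ points, of which $M_1$ and $M_2$ have the two colours. A line contains at most $p$ unordered pairs of points of different colours. Counting the lines in $\Sigma$, we get $M_1M_2\leq M(M-1)/(p+1)<M^2/6$. Hence one colour occurs more than $3M/4$ times.

Let $x\notin\Sigma$ have this colour. The span of $\Sigma$ and $x$ has $pM+1$ points. More than $1+3(p-1)M/4$ of them have this colour, which is therefore again in the majority. Starting from a point, we see that a colour whose class spans is in the majority in the whole space.
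\end{proof}

\begin{defi}\label{setting}
Let $f\in k(X)$ be separable and indecomposable of degree $p^r>1$. Put $t=f(z)$, and let $\Omega$ be the curve whose function field is the Galois closure of $k(z)/k(t)$. Assume that the Galois group is $G=V\rtimes H$, where $V\simeq\F_p^r$ and $H$ is the stabilizer of $z$. Thus $H$ acts faithfully and irreducibly on $V$. We say that $V$ is \emph{ramified} if $\Omega\to\Omega/V$ is not \'etale.
\end{defi}

Assume that $V$ is ramified, and fix an inertia group $I\subset G$ with $N:=I\cap V\neq0$. We may assume that it belongs to a point above $t=\infty$. Let $J$ be the image of $I$ in $H=G/V$. Then $N$ is stable under $J$, and $J=P\rtimes C$ with $P$ a $p$-group and $C$ cyclic of order prime to $p$. Put
\[
W=\operatorname{Hom}(V,\F_p),\qquad W_0=\{w\in W\mid w(N)=0\}.
\]
Subscripts by elements of $W$ denote stabilizers.

\begin{prop}\label{ram}
\begin{enumerate}[(a)]
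\item Every nonzero $H$-orbit in $W$ meets $W\setminus W_0$ in exactly one $J$-orbit. For $w\neq0$, the curve $\Omega/(V\rtimes H_w)$ has genus zero.
\item If $w\in W\setminus W_0$, and $u\in W_0$ is fixed by $P$, then $|J_{w+u}|=|J_w|$.
\item The $J$-module $N$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $G_w=V\rtimes H_w$, and define $\chi_w:G_w\to\F_p$ by $\chi_w(v,h)=w(v)$. We view $\chi_w$ as a character by embedding $\F_p$ in $\overline{\mathbb{Q}}_\ell^\times$. Decomposing the functions on $V$ into characters gives
\begin{equation}\label{perm}
\Ind_H^G1=\bigoplus_{w\in W/H}\Ind_{G_w}^G\chi_w.
\end{equation}
Since $\Omega/H$ has genus zero, $H^1(\Omega)^H=0$. By Frobenius reciprocity and Proposition \ref{known}(a), for every $w\neq0$ we have
\begin{equation}\label{genus}
2g(\Omega/G_w)-2+\sum_y(1+m_y)=0,
\end{equation}
and each $m_y$ is at least $1$.

The points of $\Omega/G_w$ above $\infty$ correspond to the $J$-orbits in $Hw$. The character $\chi_w$ is ramified at the point corresponding to $Jw'$ if and only if $\chi_{w'}$ is nonzero on $I_{w'}=I\cap G_{w'}$. This holds when $w'\notin W_0$, and such a $w'$ exists because $Hw$ spans $W$. By (\ref{genus}), the genus is zero, this point is the only ramified point, and its Swan conductor is $1$.

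(b) Let $I_1$ be the wild inertia subgroup of $I$. We have $I_1\subset I_u$. Since $u\in W_0$, the uniqueness just proved shows that $\chi_u$ vanishes on $I_u$. We have $P_w=P_{w+u}$, so $I_w$ and $I_{w+u}$ have the same Sylow $p$-subgroup $S\subset I_1$. On $S$ we have $\chi_{w+u}=\chi_w+\chi_u=\chi_w$.

A totally and tamely ramified base change multiplies a Swan conductor by its degree. Thus the Swan conductor of this common character of $S$ equals both $[I_w:S]$ and $[I_{w+u}:S]$. This proves the claim.

(c) Let $0\neq N'\subsetneq N$ be a submodule, and take $w\notin W_0$ with $w(N')=0$. By (a), we have $Hw\subset Jw\cup W_0$. Hence all of $Hw$ vanishes on $N'$, although it spans $W$.
\end{proof}

\begin{rema}\label{poly}
If $f$ is a polynomial, then $V$ is ramified and $N=V$. Indeed, an inertia group $I$ above $\infty$ is then transitive. By (\ref{perm}), no $\chi_w$ with $w\neq0$ vanishes on $I_w$. By (\ref{genus}), the groups $J$ and $H$ have the same orbits on $W$. So $J$ is irreducible, $P=1$, and the transitive group $I_1$ equals $V$.

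Clearly, $V$ is also ramified if $f$ is wildly ramified and $p\nmid|H|$, or if the $p$-rank of $\Omega/V$ is less than $r$.
\end{rema}

\section{Blocks}\label{sb}

By Proposition \ref{ram}(c), the group $P$ acts trivially on $N$, and $N$ is one-dimensional over the field $F=\operatorname{End}_J(N)$. The group $C$ acts on $N$ through a homomorphism $C\to F^\times$. Let $C'$ be its kernel. We will often use the following observation: if $\lambda\in F^\times$ stabilizes a subgroup $E\subset N$ and fixes a nonzero element of $N/E$, then $\lambda=1$. Indeed, $\lambda-1$ is otherwise bijective on $N$ and on $E$.

\begin{defi}
We write $v\sim v'$ if $v'\in Hv$. Let $\cN$ be the set of nonzero vectors lying in some conjugate $hN$ of $N$. It spans $V$. The \emph{rank} of $v\in V$ is the least number of elements of $\cN$ with sum $v$.

A \emph{block} is a subset of $V$ of the form $Jv+N$. For a block $a$, let $a^-$ be the set of its elements of least rank. We call $a$ \emph{active} if $a\neq a^-$, and \emph{of level two} if it is active and $a^-\subset\cN$.
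\end{defi}

Let $\mathcal{G}$ be the bipartite graph whose vertices are the $H$-orbits in $V$ and the blocks. Its edges are the $J$-orbits in $V$, each joining the $H$-orbit and the block that contain it.

\begin{lemm}\label{tree}
The graph $\mathcal{G}$ is a tree. Moreover:
\begin{enumerate}[(a)]
\item If $v\sim v'$ lie in the same block, then $v'\in Jv$.
\item For each block $a$, the set $a^-$ is one $J$-orbit, and the other elements of $a$ have rank larger by one.
\item If $v\sim v'$, and both $v+N$ and $v'+N$ contain a vector of smaller rank than $v$, then $v'\in Jv$.
\item If more than half of $N$ lies in one $H$-orbit, then $\cN$ is one $H$-orbit.
\end{enumerate}
\end{lemm}

\begin{proof}
By Burnside's lemma, a linear group has equally many orbits on a finite vector space and on its dual. Let $s$ be the number of nonzero $H$-orbits in $V$. The space $W_0$ is dual to $V/N$, so the number of $J$-orbits in $W_0$ is the number of blocks. By Proposition \ref{ram}(a), there are $s$ further $J$-orbits in $W$. Hence $\mathcal{G}$ has one vertex more than it has edges.

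The union of the edges in a connected component is stable under $H$ and under translation by $N$, so it equals $V$. Thus $\mathcal{G}$ is a tree.

Take $\{0\}$ as its root. The distance from $Hv$ to the root is twice the rank of $v$. Now (a) says that there are no multiple edges. Statements (b) and (c) say that each vertex other than the root has just one edge leading towards the root. Finally, (d) follows from (a), since all $C$-orbits in $N\setminus\{0\}$ have the same size.
\end{proof}

We next describe how the $H$-orbits meet a coset $v+N$ contained in a block $a$. By Lemma \ref{tree}(a), they meet it in the orbits of its stabilizer $T$ in $J$. The group $T\cap P$ acts on the coset by the translations in a subgroup $E_v\subset N$. We have $E_{jv}=jE_v$ for $j\in J$, and $E_{xv}=E_v$ for $x\in\F_p^\times$.

Let $C_a$ be the image of $T$ in $C=J/P$, and let $\mu_a$ be its image in $F^\times$. These depend only on $a$. A complement $T'$ to $T\cap P$ in $T$ has order prime to $p$, so it fixes a point $v_0$ of the coset. We call $v_0$ a \emph{centre}. The $T$-orbits in the coset are then the sets
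\begin{equation}\label{coset}
v_0+\mu_a\nu+E_v\qquad(\nu\in N).
\end{equation}
In particular, $a$ is active if and only if $E_v\neq N$.

\begin{defi}
Let $a$ be a block of level two and $\nu'\in a^-$. We say that $a$ is \emph{of type A} if the vectors of rank one in $\nu'+N$ form one coset of $E_{\nu'}$. We say that it is \emph{of type B} if the vectors of rank two form one such coset.
\end{defi}

For a block of type A, we may replace $v_0$ by $\nu'$ in (\ref{coset}).

\begin{lemm}\label{swap}
Let $a$ be a block of level two. Take $\nu'\in a^-$ and $\nu\in N$ such that $v=\nu+\nu'$ has rank two.
\begin{enumerate}[(a)]
\item If $h\in H$ and $h\nu'\in N$, then $h\nu\in a^-$. In particular, $\nu\sim\nu'$.
\item If $\nu''$ and $\nu'$ lie in a common conjugate of $N$, and $\nu+\nu''$ has rank two, then $\nu''\in a^-$.
\item If $a$ is of type A, or if $v$ is a centre, then $x\nu+y\nu'\sim y\nu+x\nu'$ for all $x,y\in\F_p^\times$.
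\end{enumerate}
\end{lemm}

\begin{proof}
(a) The coset $hv+N$ contains $h\nu\in\cN$. By Lemma \ref{tree}(c), there is $j\in J$ with $jhv=v$. Then $jh\nu$ is a vector of rank one in $v+N$, so it lies in $a^-$.

(b) Take $h$ with $h\nu',h\nu''\in N$. By (a), both $\nu'$ and $\nu''$ lie in $Jh\nu$.

(c) By the proof of (a), we can choose $h$ with $hv=v$ and $h\nu'\in N$. We may assume that $h\nu=\nu'-e$ with $e\in E_{\nu'}$. This is automatic for type A. If $v$ is a centre, we achieve it by multiplying $h$ by an element of $T'$. Then $h\nu'=\nu+e$, and
\[
h(x\nu+y\nu')=y\nu+x\nu'+(y-x)e\in P(y\nu+x\nu').\qedhere
\]
\end{proof}

\begin{lemm}\label{typeA}
Let $a$ be of type A and $\nu'\in a^-$.
\begin{enumerate}[(a)]
\item If $j\in J$ satisfies $j\nu'+\nu\sim\nu'+\nu$ for all $\nu\in N$, then $j\in PC_aC'$.
\item We have $-\nu'\in a^-$ and $-1\notin\mu_a$.
\end{enumerate}
\end{lemm}

\begin{proof}
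Put $E=E_{\nu'}$.

(a) We have $\nu'+\nu\sim j\nu'+j\nu\sim\nu'+j\nu$. Hence $j\nu\in\mu_a\nu+E$ for all $\nu\in N$. So $j$ stabilizes $E$, and by the observation at the beginning of this section it acts on $N$ by an element of $\mu_a$.

(b) For $\nu\in N\setminus E$, Lemma \ref{swap}(c) gives
\begin{equation}\label{sign}
\nu'-\nu\sim-\nu'+\nu.
\end{equation}
By Lemma \ref{swap}(b), there is thus $j\in J$ with $j\nu'=-\nu'$.

Suppose $-1\in\mu_a$. Then $j\nu'+\nu\sim\nu'+\nu$ for all $\nu\in N$; this follows from (\ref{sign}) if $\nu\notin E$, and is clear if $\nu\in E$. By (a), the image $g$ of $j$ in $C$ lies in $C_aC'$. We have $g^2\in C_a$. We also have $g\notin C_a$, since an element of $P$ has odd order and cannot negate a nonzero vector of $V/N$. Hence $C_aC'/C_a$ has even order.

On the other hand, the Sylow $2$-subgroup of $C_a$ is not contained in $C'$, because $-1\in\mu_a$. As $C$ is cyclic, it contains the Sylow $2$-subgroup of $C'$. Hence $C_aC'/C_a$ has odd order, a contradiction.
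\end{proof}

\begin{lemm}\label{span}
Every active block $a\neq N$ spans $V$.
\end{lemm}

\begin{proof}
Suppose that $0\neq w\in W$ vanishes on $a$. Then $w(N)=0$. Let $D$ be the union of the $H$-orbits that the vertex $a$ separates from the root. It is nonempty and disjoint from $\cN\cup\{0\}$. A coset of $N$ outside $a$ is contained in $D$ or disjoint from $D$. Hence the transvections
\begin{equation}\label{transv}
v\mapsto v+w(v)\nu\qquad(0\neq\nu\in N)
\end{equation}
preserve $D$. So does the group $H^0$ generated by all their conjugates under $H$.

Since $H^0$ is normal in the irreducible group $HH^0$, we can write $V=V_1\oplus\dots\oplus V_m$ with irreducible $H^0$-modules $V_i$, none of them trivial. Each generating transvection acts nontrivially on exactly one summand. Therefore the $V_i$ are pairwise non-isomorphic, and $H$ permutes them transitively. By Proposition \ref{known}(b) and the existence of $D$, we have $m\geq2$. By (\ref{transv}), we may assume $N\subsetneq V_1$. Then $J$ stabilizes $V_1$, and each conjugate of $N$ lies in some $V_i$. So the rank of a vector is the sum of the ranks of its components.

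Fix $\nu'\in\cN\cap V_2$. We claim that every nonzero $v_1\in V_1$ lies in $\cN$. Take $h\in H$ sending one term of a shortest expression of $v_1$ into $N$, and take $h'\in H$ with $h'\nu'\in N$. By Lemma \ref{tree}(c), we have $h(v_1+\nu')=jh'(v_1+\nu')$ for some $j\in J$. Comparing the components in $V_1$, we get $hv_1=jh'\nu'\in N$, as claimed.

Hence $V_1$ contains a conjugate $N_1\neq N$ of $N$. Take $\nu\in N\setminus N_1$ and $\nu_1\in N_1\setminus N$. The rank is constant on each of the cosets $\pm\nu+\nu'+N_1$ and $\nu_1+\nu'+N$. By Lemma \ref{tree}(b), we obtain
\[
\pm\nu+\nu'\sim\pm\nu+\nu_1+\nu'\sim\nu_1+\nu'.
\]
But $\nu'$ is the only vector of rank one in $\nu'+N$. So its block $b$ is of type A with $E_{\nu'}=0$, and we have just shown that $-1\in\mu_b$. This contradicts Lemma \ref{typeA}(b).
\end{proof}

\begin{prop}\label{quot}
Assume that $N\neq V$ and that $H$ is not transitive on $V\setminus\{0\}$. Let $V_0$ be a maximal proper $J$-submodule containing $N$, and let $\pi:V\to\overline V=V/V_0$ be the projection.
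\begin{enumerate}[(a)]
\item There is a block of level two.
\item The map $\pi$ has no zero on any active block $a\neq N$.
\item For every such block, $PC_aC'$ acts trivially on $\overline V$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Otherwise $V\setminus\{0\}=\cN$. Take a conjugate $N'\neq N$ and $\nu'\in N'\setminus N$. For $\nu\in N\setminus N'$, Lemma \ref{tree}(b) gives $\nu\sim\nu+\nu'\sim\nu'$. By Lemma \ref{tree}(d), the group $H$ is then transitive.

(b) The subspace $V_0$ is a union of blocks, so this follows from Lemma \ref{span}.

(c) As $\overline V$ is irreducible, $P$ acts trivially on it, and each element of $C$ acts by a scalar of a field. The group $C_a$ fixes $\pi(v)\neq0$ for $v\in a$, so it acts trivially. It remains to treat $C'$. Let $U\subset W_0$ be the annihilator of $V_0$, which is dual to $\overline V$.

We first show that
\begin{equation}\label{cover}
Pw+U=w+W_0\qquad(w\in W\setminus W_0).
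\end{equation}
Let $\psi$ be a nontrivial complex character of $\F_p$, and put $\phi(v)=\sum_{w'\in Pw}\psi(w'(v))$. This function is $P$-invariant, and $\phi(v+\nu)=\psi(w(\nu))\phi(v)$ for $\nu\in N$. For $v\in V_0\setminus N$, we have $E_v=N$ by (b), and hence $\phi(v)=0$. Thus for any $w_1\in w+W_0$,
\[
\sum_{v\in V_0}\phi(v)\psi(-w_1(v))=|N|\,|Pw|\neq0.
\]
So some element of $Pw$ agrees with $w_1$ on $V_0$. This proves (\ref{cover}).

Suppose that $c\in C'$ acts nontrivially on $U$, so that $(c-1)U=U$. Each coset of $W_0$ other than $W_0$ is stable under $C'$, and so contains a $C'$-fixed element $w$. The stabilizer in $J$ of any element of this coset lies in $PC'$. In particular, $J_w=P_wC'$.

For $u\in U$, we have $P_{w+u}=P_w$, so Proposition \ref{ram}(b) shows that $J_{w+u}$ also maps onto $C'$. Hence $w+cu\in P(w+u)$, that is, $w+(c-1)u\in Pw$. Thus $w+U\subset Pw$, and (\ref{cover}) gives $Pw=w+W_0$.

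By Proposition \ref{ram}(a), the number of nonzero $H$-orbits is then the number of $C$-orbits on $N\setminus\{0\}$. By Lemma \ref{tree}(a), this is the number of $H$-orbits in $\cN$. So $V\setminus\{0\}=\cN$, contradicting (a).
\end{proof}

\section{Determination of the Orbits}\label{sc}

We can now state the main result.

\begin{theo}\label{main}
Let $k$ be an algebraically closed field of characteristic $p\geq5$. Let $f\in k(X)$ be a separable indecomposable rational function of degree $p^r$ with monodromy group $V\rtimes H$, as in Definition \ref{setting}. Assume that $V$ is ramified. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item $H$ is cyclic.
\item $H$ is transitive on $V\setminus\{0\}$.
\item There are a structure of $\F_q$-vector space on $V$ and a nondegenerate quadratic form $Q:V\to\F_q$ such that $H\subset O(Q)$, and the $H$-orbits in $V\setminus\{0\}$ are the nonempty sets $\{v\neq0\mid Q(v)=c\}$, $c\in\F_q$.
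\end{enumerate}
Conversely, such a function exists if $H$ is any irreducible cyclic subgroup of $GL_r(\F_p)$, including a transitive one. It also exists if $H=O(Q)$ for any nondegenerate quadratic form of dimension at least two over a finite field of characteristic $p$.
\end{theo}

The proof is assembled from the following four statements.

\begin{lemm}\label{NV}
If $N=V$, then one of (i)--(iii) holds.
\end{lemm}

\begin{proof}
We have $P=1$, and we identify $V$ with $F$ and $C$ with a subgroup of $F^\times$ that generates the field $F$. By Lemma \ref{tree}(a), the groups $H$ and $C$ have the same orbits. If $C=F^\times$, then (ii) holds. Otherwise, Proposition \ref{known}(c) gives $H=C\rtimes\Sigma$ with $\Sigma\subset\operatorname{Aut}(F)$. If $\Sigma=1$, then (i) holds.

Assume $\Sigma\neq1$, and put $Y=\Omega/V$. The group $\Sigma$ is the stabilizer of the trace $F\to\F_p$. So $Y/\Sigma$ has genus zero by Proposition \ref{ram}(a). Let $\chi$ be a faithful character of $C$. Since $\Sigma$ acts faithfully on $C$, the representation $\Ind_C^H\chi$ is irreducible. It has a nonzero $\Sigma$-fixed vector, so $\chi$ does not occur in $H^1(Y)$.

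By Proposition \ref{known}(a), the cover $Y\to Y/C$ has $2-2g(Y/C)$ branch points. Among them are the $|\Sigma|$ points above $\infty$. Thus $|\Sigma|=2$, the curve $Y$ is rational, and $\Sigma$ exchanges the two fixed points of $C$. Hence $\Sigma$ inverts $C$.

Write $F=\F_{q^2}$. Then $C$ is contained in the group of elements of norm one. It equals this group, since $x^q\in Cx$ for all $x\in F$. So (iii) holds, with $Q$ the norm.
\end{proof}

\begin{prop}\label{types}
Under the assumptions of Proposition \ref{quot}, every block $a$ of level two is of type A and satisfies $\mu_a=1$.
\end{prop}

\begin{proof}
Take $\nu'\in a^-$, and put $E=E_{\nu'}$ and $\mu=\mu_a$.

\emph{Step 1. If $a$ is of type A, then $\mu=1$.}
Take $h\in H$ with $h\nu'\in N$. For $\zeta\in\mu$, put $\nu'_\zeta=h^{-1}(\zeta h\nu')$. If $\nu\in N\setminus E$, then $h\nu\in a^-$ by Lemma \ref{swap}(a). So $h\nu+h\nu'\sim h\nu+\zeta h\nu'$, that is,
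\begin{equation}\label{zeta}
\nu+\nu'\sim\nu+\nu'_\zeta.
\end{equation}
By Lemma \ref{swap}(b), we have $\nu'_\zeta\in a^-$. By (\ref{zeta}), we have $E_{\nu'_\zeta}\subset E$, and these groups have the same order. Hence (\ref{zeta}) also holds for $\nu\in E$.

Now Lemma \ref{typeA}(a) and Proposition \ref{quot}(c) give $\pi(\nu'_\zeta)=\pi(\nu')$. If $\mu\neq1$, then $\sum_\zeta\nu'_\zeta=0$, so $|\mu|\pi(\nu')=0$. This contradicts Proposition \ref{quot}(b).

\emph{Step 2. If $a$ is not of type A, then $-1\in\mu$ and $a$ is of type B.}
Let $v_0$ be a centre of $\nu'+N$, and put $\nu=v_0-\nu'$. By (\ref{coset}), we have $\mu\neq1$ and $\nu\notin E$, and $v_0$ has rank two.

Suppose that $j\nu'=x\nu'$ with $j\in J$ and $x\in\F_p^\times$. The map $x^{-1}j$ fixes $\nu'$ and permutes the sets (\ref{coset}). Only one of them, namely $v_0+E$, has $|E|$ elements. Hence $x^{-1}j$ stabilizes $E$ and fixes the class of $\nu$ in $N/E$. We conclude that
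\begin{equation}\label{scalar}
j\nu'=x\nu'\quad\Longrightarrow\quad j\text{ acts on }N\text{ as }x.
\end{equation}

Take $x\in\F_p\setminus\{0,1\}$ with $1-x\notin\mu$. Then $x\nu+\nu'=v_0-(1-x)\nu$ has rank two. By Lemma \ref{swap}(c), it is conjugate to $\nu+x\nu'$. By Lemma \ref{swap}(b), we get $x\nu'\in J\nu'$. By (\ref{scalar}), we then have
\[
\nu+x\nu'\sim x^{-1}\nu+\nu'=v_0-(1-x^{-1})\nu.
\]
Comparing with (\ref{coset}), we obtain $-x=(1-x)/(1-x^{-1})\in\mu$.

Thus no two consecutive numbers among $1,\dots,p-1$ lie outside $\mu$. Suppose that $\mu\cap\F_p^\times\neq\F_p^\times$. Then at least $(p-1)/2$ of the numbers $2,\dots,p-1$ lie outside $\mu$, so these are exactly $2,4,\dots,p-1$. The subgroup $\mu\cap\F_p^\times$ then has index two but does not contain the square $4$, which is impossible. Hence $\F_p^\times\subset\mu$.

If $j\nu'=-\nu'$ for some $j\in J$, then $j\in PC_aC'$ by (\ref{scalar}), which contradicts Proposition \ref{quot}. So $-\nu'\notin a^-$. By Lemma \ref{swap}(b), for no $\nu_1\in N$ do both $\nu'+\nu_1$ and $\nu'-\nu_1$ have rank two. Hence more than half of $\nu'+N$ has rank one, that is, $|\mu|>|N/E|/2$. As $|\mu|$ divides $|N/E|-1$, these two numbers are equal. So $a$ is of type B.

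\emph{Step 3. Some block is of type A.}
Otherwise all blocks of level two are of type B. Colour each point of $\mathbb{P}(V)$ according to whether its vectors lie in $\cN$. Consider a line containing a point of $\cN$. After applying an element of $H$, its points are represented by $\nu\in N$ and the vectors $v+x\nu$, $x\in\F_p$.

If $v$ lies in a block of level two, then $0$, $1$ or $p$ of the vectors $v+x\nu$ lie outside $\cN$. In every other case, $0$ or $p$ of them do. So Lemma \ref{colour} applies. But both colour classes are nonempty and $H$-stable, so both span. This is a contradiction.

\emph{Step 4. No block is of type B.}
Let $a$ be of type A. By Lemma \ref{typeA}(b), there is $j\in J$ with $j\nu'=-\nu'$. Then $jE=E$, and for $\nu\in N\setminus E$, relation (\ref{sign}) gives
\[
\nu'+\nu\sim-\nu'+j\nu\sim\nu'-j\nu.
\]
By Step 1, the element $j$ acts as $-1$ on $N/E$, and hence on $N$. If a block $b$ of level two were not of type A, Step 2 would give $j\in PC_bC'$. Then $j$ would act trivially on $\overline V$, whereas it negates $\pi(\nu')\neq0$.
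\end{proof}

\begin{prop}\label{quad}
Under the assumptions of Proposition \ref{quot}, statement (iii) holds.
\end{prop}

\begin{proof}
Let $a$ be a block of level two. Fix $\nu'\in a^-$ and put $\Gamma=N/E_{\nu'}$. By Proposition \ref{types}, the neighbours $H(\nu'+\nu)$ of $a$ in $\mathcal{G}$ are indexed by the classes of $\nu$ in $\Gamma$. So are the components of the graph obtained by removing $a$. Define $R_a:V\to\Gamma$ by sending $v$ to the index of the component containing $Hv$.

This function is $H$-invariant. It is constant on each coset of $N$ outside $a$, and $R_a(j\nu'+\nu)$ is the class of $j^{-1}\nu$ for $j\in J$. Hence it is affine on every coset of every conjugate of $N$. Therefore, for any $\nu_1,\dots,\nu_m\in\cN$, the function
\begin{equation}\label{multi}
(x_1,\dots,x_m)\mapsto R_a(x_1\nu_1+\dots+x_m\nu_m)
\end{equation}
on $\F_p^m$ is a polynomial of degree at most one in each variable.

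If $b\neq a$ is another block of level two, then $R_a$ and $R_b$ have disjoint supports. Use a basis of $V$ contained in $\cN$, and take nonzero $\F_p$-valued components of $R_a$ and $R_b$. Their product is a nonzero polynomial of degree at most $2<p$ in each variable, so it cannot vanish on $V$. Hence $a$ is unique.

Write $R=R_a$. It vanishes exactly on $\cN\cup\{0\}$. If $v$ has rank at least two, then $R(v)$ is the value of $R$ on the orbit of rank two lying between $Hv$ and the root. By (\ref{multi}), we have $R(x\nu_1+y\nu_2)=xyR(\nu_1+\nu_2)$. Since scalars act on the rooted tree $\mathcal{G}$, it follows that
\[
R(xv)=x^2R(v)\qquad(x\in\F_p^\times,\ v\in V).
\]
So only monomials of degree congruent to $2$ modulo $p-1$ occur in (\ref{multi}). In particular, (\ref{multi}) is homogeneous of degree two when $m\leq5$.

Suppose that $v=\nu_1+\nu_2+\nu_3$ has rank three. Then $R(\nu_i+\nu_j)=R(v)\neq0$ for all $i\neq j$. But $R(v)$ is the sum of these three values, so $2R(v)=0$, a contradiction. Thus every vector has rank at most two. By Lemma \ref{swap}(a) and Lemma \ref{tree}(d), the set $\cN$ is one orbit. Hence the $H$-orbits in $V\setminus\{0\}$ are the fibres of $R$.

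Put $\beta(v,v')=R(v+v')-R(v)-R(v')$. Any $v,v'\in V$ and $\nu\in\cN$ lie in the span of five elements of $\cN$. So $\beta(v,v'+\nu)=\beta(v,v')+\beta(v,\nu)$. As $\cN$ spans $V$, the map $\beta$ is biadditive, and $2R(v)=\beta(v,v)$.

Let $B_0:V\times V\to\F_p$ be a nonzero component of $\beta$. It is nondegenerate, since $H$ is irreducible. Let $\F_q$ be the subfield of self-adjoint elements of the finite field $\operatorname{End}_H(V)$. The $H$-invariant symmetric forms with values in $\F_p$ are then
\[
B_0(dv,v')=\operatorname{Tr}_{\F_q/\F_p}\bigl(dB(v,v')\bigr)\qquad(d\in\F_q),
\]
where this equality defines a nondegenerate $H$-invariant symmetric $\F_q$-bilinear form $B$. Put $Q(v)=B(v,v)$. Every component of $R$ is a function of $Q$, and $Q$ is constant on $H$-orbits. So $Q$ and $R$ have the same fibres on $V\setminus\{0\}$.
\end{proof}

\begin{prop}\label{exist}
Let $q$ be a power of $p$, and let $B$ be a nondegenerate symmetric bilinear form on $V=\F_q^m$, $m\geq2$. There is an indecomposable $f\in k(X)$ with monodromy group $V\rtimes O(B)$ for which $V$ is ramified.
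\end{prop}

\begin{proof}
Put $H=O(B)$ and $G=V\rtimes H$. We first check that $H$ is irreducible over $\F_p$. Applying reflections, we see that a nonzero invariant subgroup contains an anisotropic vector $v$. In any nondegenerate plane through $v$, the orbit of $v$ spans the plane over $\F_p$. For an anisotropic plane, this holds because the elements of norm one generate the ring $\F_{q^2}$. For a split plane, it holds because the characters $\lambda$ and $\lambda^{-1}$ of $\F_q^\times$ are not Galois conjugate when $q\geq5$. These planes span $V$.

Let $G$ act on $L=k(\xi)$ by affine transformations, with notation as in Proposition \ref{known}(d). Put
\[
x=\varphi\xi-\xi,\qquad b_i=B(\xi,\varphi^i\xi),\qquad c_i=B(x,\varphi^ix).
\]
Then $L^V=k(x)$, $L^H=k(b_0,\dots,b_{m-1})$ and $L^G=k(c_0,\dots,c_{m-1})$. Expanding, we get
\begin{equation}\label{rec}
c_0=b_0^q+b_0-2b_1,\qquad c_i=b_i^q+b_i-b_{i-1}^q-b_{i+1}\quad(i\geq1).
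\end{equation}
Put $K=k(c_0,\dots,c_{m-2})$, $z=b_0$ and $t=c_{m-1}$. By (\ref{rec}), we have $L^H=K(z)$ and $L^G=K(t)$.

Let $K'$ be the algebraic closure of $K$ in $L$. The group $G$ is generated by affine reflections. On the mirror of such a reflection, $x$ runs over a nondegenerate hyperplane. On this hyperplane $c_0,\dots,c_{m-2}$ are algebraically independent, by Proposition \ref{known}(d) in dimension $m-1$. So the reflection lies in the inertia group of a place of $L$ that is trivial on $K$, and therefore fixes $K'$. Hence $K'\subset K(t)$ and $K'=K$. As $L/K(t)$ is separable, the extension $L/K$ is regular.

By the Bertini--Noether theorem, for $\gamma$ in a dense open subset of $k^{m-1}$, the equations $c_i=\gamma_i$ $(0\leq i\leq m-2)$ define an integral curve $\Omega_\gamma$. The group $G$ acts faithfully on it, and the fixed fields of $H$ and $G$ are $k(z)$ and $k(t)$. Thus $t=f_\gamma(z)$, where $f_\gamma$ is indecomposable with monodromy group $G$.

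Fix such a $\gamma$, and put $Y=\Omega_\gamma/V$. For all but finitely many $\lambda\in k^\times$, the point $\gamma'=(\lambda^{1+q^i}\gamma_i)_i$ lies in the same open set. Scaling $x$ identifies $\Omega_{\gamma'}\to\Omega_{\gamma'}/V$ with the cover $\varphi\xi-\xi=\lambda x$ of $Y$.

Some coordinate of $x$ has a pole on the smooth projective model of $Y$. Write its polar part as $\sum_i\alpha_i\tau^{-i}$. If the cover is unramified there, Artin--Schreier theory gives
\[
\sum_j(\lambda\alpha_{ip^j})^{1/p^j}=0
\]
for every $i$ prime to $p$. Only finitely many $\lambda$ satisfy these equations. For the others, $f_{\gamma'}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $N=V$, we apply Lemma \ref{NV}. If $N\neq V$ and (ii) fails, we apply Proposition \ref{quad}.

For the converse, the orthogonal groups are given by Proposition \ref{exist}. An irreducible cyclic group of order $d$ is conjugate to the group of $d$-th roots of unity in $\F_n$, $n=p^r$. Take $f=X(X^{(n-1)/d}-1)^d$. Then $f(u^d)=(u^n-u)^d$, so the Galois closure is $k(u)$, and $V=\F_n$ fixes $u=\infty$.
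\end{proof}

\begin{exam}
\begin{enumerate}
\item We make the functions of Proposition \ref{exist} explicit. By (\ref{rec}), each of $b_1,\dots,b_{m-1}$ is a polynomial in $z$, so it suffices to find $b_m$. Let $\delta$ be the determinant of $B$, and put $\Delta=\det(\xi,\varphi\xi,\dots,\varphi^{m-1}\xi)$. For $0\leq i,j<m$, the matrices $(B(\varphi^i\xi,\varphi^j\xi))$ and $(B(\varphi^i\xi,\varphi^{j+1}\xi))$ have determinants $\delta\Delta^2$ and $\delta\Delta^{q+1}$. Hence
\[
\det\bigl(B(\varphi^i\xi,\varphi^{j+1}\xi)\bigr)
=\delta^{(1-q)/2}\det\bigl(B(\varphi^i\xi,\varphi^j\xi)\bigr)^{(q+1)/2}.
\]
This is a linear equation for $b_m$ over $k[z]$.

\item Let $m=2$, and put $b=(X^q+X-\gamma)/2$ for a general $\gamma\in k$. We obtain
\[
f=b^q+b-X^q-\frac{b^{q+1}+\varepsilon\,(b^2-X^{q+1})^{(q+1)/2}}{X^q},
\]
where $\varepsilon=1$ for the split plane and $\varepsilon=-1$ for the anisotropic plane. For $\varepsilon=-1$, this is a polynomial of degree $q^2$ with $H$ dihedral of order $2(q+1)$, as in \cite{GM}. For $\varepsilon=1$, it is a Laurent polynomial with $H$ dihedral of order $2(q-1)$. In the split case, and for every $m\geq3$, Remark \ref{poly} and the proof of Lemma \ref{NV} show that no polynomial has the same monodromy group.
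\end{enumerate}
\end{exam}

\end{document}
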